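# Smooth and symplectic bundles obtained by blowing up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widetilde M$ be the one point blow up of a closed oriented manifold $M$ of dimension $2n\ge4$. We give two arguments about $\widetilde M$-bundles over spheres. The first shows that if the blow up of an $M$-bundle along a section is fiber homotopy trivial, then the original bundle with its section has finite order up to fiber homotopy. With one sharp exception, the normal bundle of the section has finite order too. This extends McDuff's detection theorem from simply connected $c$-symplectic manifolds and the base $S^2$ to all $M$ and all $S^k$, $k\ge2$. The second is a trace identity for Hamiltonian bundles over $S^2$. It proves McDuff's conjecture that the twisted blow up loops are not symplectic for every symplectic manifold when the blow up is small. It also proves the conjecture for blow ups of every size when, for example, $M$ has a nonzero odd Betti number or is a Kähler threefold. The conjecture was known in dimension four.

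## 1. Main results

Throughout, $M$ is a closed connected oriented manifold of dimension $2n\ge4$, and $\phi:\widetilde M\to M$ is its blow up at $p$. We write $\Sigma$ for the exceptional divisor and $E$ for the class of a line in it. In [M1], McDuff constructed $\widetilde M$-bundles by blowing up $M$-bundles along sections. We ask when these bundles are nontrivial, and when they can be made symplectic. The first question is treated in §2 by homotopy theory, and the second in §§3–6 by quantum cohomology.

Let $\mathrm{Diff}^U(M,p)$ be the group of diffeomorphisms that fix $p$ and have unitary derivative there. An element of $\pi_k(B\mathrm{Diff}^U(M,p))$ is a triple $(P,s,V)$, where $P\to S^k$ is a smooth $M$-bundle, $s$ is a section, and $V$ is the normal bundle of $s$ with a Hermitian structure. Blowing up along $s$ gives an $\widetilde M$-bundle $\widetilde P\to S^k$. We denote by $\operatorname{aut}X$ and $\operatorname{aut}(X,x)$ the monoids of free and based self homotopy equivalences.

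McDuff's detection theorem [M1, Theorem 1.4] assumes that $k=2$, that $\pi_1M=0$, and that $M$ is $c$-symplectic, meaning that $a^n\neq0$ for some $a\in H^2(M;\mathbb R)$. It says that $\widetilde P$ is nonzero in $\pi_2(B\operatorname{aut}\widetilde M)$ if $c_1(V)\ne0$, or if the coupling class of some such $a$ is nonzero on $s$. Our first result removes all three assumptions, and replaces the coupling classes by the fiber homotopy type of $(P,s)$.

**Theorem 1.1.** *Let $k\ge2$ and $(P,s,V)\in\pi_k(B\mathrm{Diff}^U(M,p))$. Suppose that $\widetilde P$ has finite order in $\pi_k(B\operatorname{aut}\widetilde M)$. Then:*

(i) *$(P,s)$ has finite order in $\pi_k(B\operatorname{aut}(M,p))$;*

(ii) *$V$ has finite order in $\pi_k(BU(n))$, unless $k=2$ and $M$ is a simply connected rational homology sphere.*

This contains McDuff's theorem, because coupling classes vanish on the constant section of a trivial fibration. The exception in (ii) is necessary; see Remark 2.2.

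Let $JM\to M$ be the bundle of positively oriented orthogonal complex structures on the tangent spaces. Its fiber is $SO(2n)/U(n)$. Blowing up $M\times JM$ along the tautological section defines a map
$$\tilde f:JM\to B\mathrm{Diff}\,\widetilde M .$$
If $(M,\omega)$ is symplectic, we fix an arbitrary symplectically embedded ball centered at $p$, and write $\tilde\omega_\epsilon$ for the form obtained by blowing up the concentric ball of capacity $\epsilon$. For small $\epsilon$, blowing up the diagonal in $M\times M$ gives a map $\tilde f_\epsilon:M\to B\mathrm{Symp}(\widetilde M,\tilde\omega_\epsilon)$.

**Corollary 1.2.** (i) *For every even $k\geq2$, apart from the exception above, $\tilde f$ induces an injection*
$$\pi_k(JM)\otimes\mathbb Q\to\pi_k(B\operatorname{aut}\widetilde M)\otimes\mathbb Q .$$

(ii) *If $M$ is symplectic and $\epsilon$ is small, the kernel of $(\tilde f_\epsilon)_*$ on $\bigoplus_{k\ge2}\pi_k(M)\otimes\mathbb Q$ lies in odd degrees and has total dimension at most $n$.*

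*Proof.* The kernel of $\pi_k(M)\to\pi_k(B\operatorname{aut}(M,p))$ is the Gottlieb group $G_k(M)$, the image of $\pi_k(\operatorname{aut}M)$ under evaluation. It is contained in the Gottlieb group of the universal cover, a simply connected space of category at most $n$. By [FHT, Proposition 28.8], the rational Gottlieb groups of a simply connected space of finite category lie in odd degrees, and their total dimension is at most the category. So Theorem 1.1(i) gives (ii).

It also shows that, for even $k$, an element of $\pi_k(JM)$ with torsion image has a multiple coming from $\pi_k(SO(2n)/U(n))$. This group maps to $\pi_k(BU(n))$ with finite kernel, since $\pi_k(SO(2n))$ is finite. Now apply Theorem 1.1(ii). ∎

Part (i) improves [M1, Corollary 1.5], where $k=2$, $M$ is $c$-symplectic, and the kernel is bounded by that of the Hurewicz map. (In that setting a torsion kernel is asserted in [M1, Proposition 5.1], but the volume argument given there sees only homology classes.) It also answers the question in [M1, Remark 3.2(i)] for classes of infinite order and even degree, including the case of $\pi_6$ mentioned there.

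Part (ii) extends to all dimensions Kędra's construction [K] of rational homotopy in the symplectomorphism groups of blown up $4$-manifolds. The use of [FHT] for this purpose is his. The bound $n$ is attained by $M=(S^2)^n$, because there $\pi_3(M)$ comes from the action of $SO(3)^n$.

We now turn to the second question. Define the **twist**
$$\tau\in\pi_2(B\mathrm{Diff}\,\widetilde M)=\pi_1(\mathrm{Diff}\,\widetilde M)$$
to be the image of a generator of $\pi_2(SO(2n)/U(n))\cong\mathbb Z$. It is the blow up of $M\times S^2$ along $p\times S^2$ for a Hermitian structure with $c_1(V)=\pm2$. McDuff conjectured, after Remark 1.6 in [M1], that no nonzero multiple of $\tau$ is symplectic for any form $\tilde\omega_\epsilon$. Following work of Smirnov [Sm], Lin [L] proved this in dimension four using family Seiberg–Witten invariants, and recorded the higher dimensional case as open.

**Theorem 1.3.** *Let $(M,\omega)$ be symplectic. No nonzero multiple of $\tau$ lies in the image of $\pi_1\mathrm{Symp}(\widetilde M,\tilde\omega_\epsilon)$, provided that one of the following holds:*

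(i) *$\epsilon$ is sufficiently small;*

(ii) *some odd Betti number of $M$ is nonzero;*

(iii) *$n\ge3$, and either $M$ is Kähler with nef canonical bundle, or $c_1(M)=-\kappa[\omega]$ on $\pi_2(M)$ for some $\kappa\ge0$;*

(iv) *$n=3$ and $c_1c_2[M]\neq0$.*

*In cases (i)–(iii) the same is true after mapping to $\pi_1(\operatorname{aut}\widetilde M)$.*

There is no condition on $M$ in (i), and none on $\epsilon$ in (ii)–(iv).

**Corollary 1.4.** *McDuff's conjecture holds for every blow up form on the blow up of a Kähler threefold.*

*Proof.* If the odd Betti numbers vanish, then $c_1c_2[M]=24(1+h^{0,2})>0$. ∎

The blow up $\widetilde M_r$ at $r$ points has one twist $\tau_i$ for each point.

**Proposition 1.5.** *Let $(M,\omega)$ be symplectic and let $\epsilon=(\epsilon_1,\dots,\epsilon_r)$ have sufficiently small entries. Then $\tau_1,\dots,\tau_r$ generate a subgroup $\mathbb Z^r\subset\pi_1(\mathrm{Diff}\,\widetilde M_r)$ that meets the image of $\pi_1\mathrm{Symp}(\widetilde M_r,\tilde\omega_\epsilon)$ trivially. Hence the fundamental group of the space of symplectic forms isotopic to $\tilde\omega_\epsilon$ contains $\mathbb Z^r$.*

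**Remark 1.6.** (i) We do not prove the whole conjecture. For $n\geq3$ it remains open for large blow ups of manifolds that satisfy none of (ii)–(iv), such as $\mathbb CP^n$ with $n\ge4$.

(ii) Smith and Ward [SW] recently found nonsymplectic loops in higher dimensions by a different method. Their manifolds are products of a projective space with a Fano hypersurface.

(iii) For general $M$, Theorem 1.3 and Proposition 1.5 use Gromov–Witten invariants defined by virtual cycles. The properties we need are listed in §3.

## 2. The oriented case

Here we prove Theorem 1.1. Cohomology has real coefficients throughout the paper. We begin with two facts about torsion.

**Lemma 2.1.** *Let $Z$ be a connected CW complex.*

(i) *If $h\in\pi_j(Z)$, $j\geq1$, vanishes in $H_j(Z;\mathbb Q)$, then its suspension has finite order.*

(ii) *Let $Y$ be a closed connected oriented $k$-manifold, $k\ge2$, and let $f:Y\to S^k$ have nonzero degree. If $\alpha,\alpha'\in\pi_k(Z)$ and the maps $\alpha f$, $\alpha'f$ are freely homotopic, then $\alpha'-g\alpha$ has finite order for some $g\in\pi_1(Z)$.*

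*Proof.* The adjoint $S^j\to Z\to\Omega(S^1\wedge Z)$ of the suspension of $h$ vanishes in rational homology. The rational Hurewicz map of a connected loop space is injective, by the Cartan–Serre theorem. This proves (i).

For (ii), lift the homotopy to the universal cover. At the cost of replacing $\alpha$ by some $g\alpha$, we may then assume that $Z$ is simply connected and that the homotopy is based. Write $Y=Y_0\cup_hD^k$, where $Y_0$ is the complement of an open disc, and put $d=\deg f$. By Hopf's degree theorem, $d\alpha$ and $d\alpha'$ have the same pullback under the collapse $Y\to Y/Y_0=S^k$. By the Puppe sequence, they lie in one orbit of the group $[S^1\wedge Y_0,Z]$, which acts through the coaction
$$S^k\simeq Y\cup CY_0\longrightarrow S^k\vee(S^1\wedge Y_0).$$
Since $S^1\wedge Y_0$ is simply connected, $\pi_k$ of this wedge is the sum of the groups $\pi_k$ of its two summands. The components of the coaction are the identity and $\pm S^1\wedge h$. Therefore $d\alpha'-d\alpha=\pm w_*(S^1\wedge h)$ for some $w:S^1\wedge Y_0\to Z$. As $Y$ is oriented, $h$ is null homologous in $Y_0$, so (i) applies. ∎

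Taking a multiple of $(P,s,V)$ means pulling it back by a based self map of $(S^k,z_0)$. We shall do this several times, pulling back all previous choices as well. To start with, we may assume that there is a fiber homotopy equivalence
$$\Theta:\widetilde M\times S^k\to\widetilde P$$
that is the identity over $z_0$. Let $\Phi:\widetilde P\to P$ be the blow down and $\pi:P\to S^k$ the projection. Let $\widetilde\Sigma=\mathbb P(V)\subset\widetilde P$ be the bundle of exceptional divisors.

**Proof of Theorem 1.1(i).** Put $\psi=\Phi\Theta$, fix $\tilde p\in\Sigma$, and consider the section $s'=\psi(\tilde p,\cdot)$ of $P$.

**Step 1:** *After passing to a multiple, $s$ and $s'$ are homotopic through sections.*

We use an intersection argument suggested by [M1, Lemma 2.3], which concerns $k=1$. Let $L\subset\Sigma$ be a line through $\tilde p$. Homotope $\Theta|_{L\times S^k}$ to a smooth map $\theta$ transverse to $\widetilde\Sigma$. Since $L\cdot\Sigma=-1$, the closed oriented $k$-manifold $\theta^{-1}(\widetilde\Sigma)$ projects to $S^k$ with degree $\pm1$. Choose a component $Y$ whose projection $f:Y\to S^k$ has nonzero degree.

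The map $\Phi\theta|_Y$ takes values in the image of $s$. Hence
$$\psi|_Y\simeq\Phi\theta|_Y=s\pi\Phi\theta|_Y\simeq sf .$$
On the other hand, $\dim Y<k+2$, so the inclusion $Y\to L\times S^k$ deforms into $(L\times z_0)\cup(\tilde p\times S^k)$. On this subspace $\psi=s'\circ\mathrm{pr}$, because $\phi(L)=p$. Thus $\psi|_Y\simeq s'f$ as well.

By Lemma 2.1(ii), $d[s']=g\,d[s]$ in $\pi_k(P)$ for some $d>0$ and $g\in\pi_1(P)$. Let $P_d$ be the pullback of $P$ by a map of degree $d$. The homotopy sequences of both bundles split, so $P_d\to P$ is bijective on $\pi_1$ and injective on $\pi_k$. Hence, after replacing $P$ by $P_d$, there is a free homotopy $H_t$ from $s$ to $s'$.

Follow $H_t$ by $s'\pi H_{1-t}$. The resulting path from $s$ to $s'$ projects to a contractible loop of self maps of $S^k$. Lifting a contraction gives a homotopy through sections.

**Step 2:** *After passing to a multiple, $(P,s')$ is trivial as a pointed fibration.*

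Let $M_0$ be the real oriented blow up of $M$ at $p$, so that $\partial M_0=S^{2n-1}$. Then $M=M_0/\partial M_0$, while $\widetilde M$ is obtained by collapsing $\partial M_0$ along the Hopf map $h:S^{2n-1}\to\Sigma$. So $\psi$ induces a fiberwise map $\psi_0:M_0\times S^k\to P$.

The maps $\psi|_{\Sigma\times S^k}$ and $s'\circ\mathrm{pr}$ are sections of the fibration over $S^k$ whose fiber at $z$ is the space of based maps $(\Sigma,\tilde p)\to(P_z,s'(z))$. They agree at $z_0$, so they have a difference class
$$w\in\pi_k\,\mathrm{Map}_*(\Sigma,M)=[S^k\wedge\Sigma,M].$$
By naturality, the difference class of $\psi_0|_{\partial M_0\times S^k}$ and $s'\circ\mathrm{pr}$ is $w_*(S^k\wedge h)\in\pi_{k+2n-1}(M)$. It has finite order by Lemma 2.1(i). Pulling back by a map of degree $d$ multiplies it by $d$, so we may assume that it vanishes.

We can then homotope $\psi_0$ fiberwise, keeping it fixed over $z_0$, until it equals $s'\circ\mathrm{pr}$ on $\partial M_0\times S^k$. It now descends to a fiberwise map $M\times S^k\to P$ that is the identity over $z_0$ and sends $p\times S^k$ to $s'$. This is a pointed fiber homotopy trivialization. Together the two steps prove (i). ∎

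**Proof of Theorem 1.1(ii).** The group $\pi_k(BU(n))$ is finite unless $k=2j$ with $1\le j\le n$, and then it is rationally detected by $c_j$. Write $c_j(V)=\ell u$, where $u$ is the generator of $H^k(S^k)$. We must show that $\ell=0$.

Let $\hat e=-\mathrm{PD}[\widetilde\Sigma]\in H^2(\widetilde P)$, and let $e$ be its restriction to $\widetilde M$. Then
$$H^*(\widetilde M)=H^*(M)\oplus W,\qquad W=\operatorname{span}(e,\dots,e^{n-1}).$$
Here $e\cdot H^{>0}(M)=0$ and $e^n=-\nu$, where $\nu\in H^{2n}(M)$ has integral $1$. On $\mathbb P(V)$ the class $\hat e$ restricts to $c_1(\mathcal O(1))$, so $\hat e^n+\ell u\hat e^{n-j}$ restricts to zero. Therefore
$$\hat e^{\,n+1}+\ell u\,\hat e^{\,n+1-j}=0.\tag{2.1}$$

Use $\Theta$ to identify $H^*(\widetilde P)$ with $H^*(\widetilde M\times S^k)$, and write $x'$ for the pullback of $x\in H^*(\widetilde M)$. If $j\ge2$ then $\hat e=e'$, so $\hat e^{n+1}=0$. Since $e^{n+1-j}\neq0$, equation (2.1) gives $\ell=0$.

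Now let $j=1$. Then $\hat e=e'+\lambda u$, where $\lambda$ is the value of $\hat e$ on $\Theta(\tilde p\times S^2)$. Equation (2.1) becomes $\ell+(n+1)\lambda=0$. So it suffices to show that $\lambda=0$.

Suppose first that $0\ne x\in H^i(M)$ with $0<i<2n$. By (i) we may assume that $x$ extends to a class on $P$ that vanishes on $s$. Its pullback to $\widetilde P$ has the form $x'+uy'$ and is annihilated by $\hat e$. Thus $\lambda x+ey=0$. Since $ey\in W$, we get $\lambda=0$.

Suppose next that $\pi_1M\neq0$. In the universal cover of $\widetilde P$, the submanifold $\widetilde\Sigma$ has disjoint lifts indexed by $g\in\pi_1M$. Let $\hat e_g$ be minus the dual classes of these lifts. Lifting $\Theta$, write $\hat e_g=e_g'+\lambda_gu$. The classes $e_g$ are linearly independent, as one sees by evaluating them on the lifts of $L$. For $g\neq g'$, the equation $\hat e_g\hat e_{g'}=0$ gives $\lambda_ge_{g'}+\lambda_{g'}e_g=0$. So every $\lambda_g$ vanishes. Counting intersections with one lift of $\Theta(\tilde p\times S^2)$ gives $\lambda=\sum_g\lambda_g=0$. ∎

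**Remark 2.2.** If $M$ is a simply connected rational homology sphere, then $\widetilde M$ has the rational homotopy type of $\mathbb CP^n$. Hence $\pi_2(B\operatorname{aut}\widetilde M)$ is finite, although the twist has $c_1(V)\neq0$.

## 3. Hamiltonian bundles over $S^2$

This section establishes the trace identity behind Theorem 1.3. Let $(X,\omega)$ be any closed connected symplectic manifold, and let $Q\to S^2$ be a Hamiltonian bundle with fiber $X$. Let $\Omega$ be a compatible symplectic form on $Q$. Denote by $u\in H^2(Q)$ the pullback of the positive generator of $H^2(S^2)$, and by $c\in H^2(Q)$ the first Chern class of the vertical tangent bundle.

We take integral homology classes modulo torsion. For $0\ne A\in H_2(Q)$, define an operator $\mathcal G_A$ on $H^*(Q)$ by the genus zero invariants
$$\int_Q(\mathcal G_Ax)\,y=\mathrm{GW}^Q_A(x,y).$$
We use the standard axioms [FO]: deformation invariance, dimension, fundamental class, divisor and associativity. They have the following consequences.

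* $\mathcal G_A$ has degree $2-2c(A)-4u(A)$, is self adjoint, and satisfies $\mathcal G_A1=0$.
* $\mathcal G_A=0$ unless $u(A)\ge0$ and $\Omega(A)>0$. Only finitely many $\mathcal G_A$ with bounded $\Omega(A)$ are nonzero.
* Quantum multiplication by $b\in H^2(Q)$ is $b\star=b\cup{}+\sum_{A\neq0}b(A)\mathcal G_Aq^A$, and these operators commute with one another.

We also need three results of Seidel [S1] and Lalonde–McDuff–Polterovich [LMP], in the general form proved in [M2].

**(a)** *The restriction $H^*(Q)\to H^*(X)$ is onto* [M2, Theorem 1.1].

Choose a degree preserving linear splitting $x\mapsto\hat x$. We write $\hat x+u\hat y\in H^*(Q)$ as a column with entries $x,y$, and operators on $H^*(Q)$ as $2\times2$ block matrices. We identify $H_2(X)$ with the set of classes in $H_2(Q)$ on which $u$ vanishes.

**(b)** *For $B\in H_2(X)$ one has $\mathrm{GW}^Q_B(u\hat x,v,w)=\mathrm{GW}^X_B(x,v|_X,w|_X)$* [M2, Proposition 1.6].

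Consequently we may write
$$u\cup{}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad c\cup{}=\begin{pmatrix}C&0\\C'&C\end{pmatrix},\qquad \mathcal G_B=\begin{pmatrix}F_B&0\\G_B&F_B\end{pmatrix}.$$
Here $F_B$ is given by the two point invariants of $X$, and $G_B$ has degree $-2c_1(B)$.

Let $\Lambda$ be the ring of real series $\sum_{B\in H_2(X)}\lambda_Bq^B$ with finitely many terms below any given value of $\omega(B)$. Fix a section class $\sigma$ and write
$$\mathcal S=\sum_{B}\mathcal G_{\sigma+B}\,q^B=\begin{pmatrix}N&S\\ *&*\end{pmatrix}.$$
The block $S=\sum S_Bq^B$ counts sections with constraints in two fibers. It is the Seidel map.

**(c)** *$S$ is quantum multiplication by an invertible even element of $H^*(X)\otimes\Lambda$* [M2, Theorem 1.5 and §2.1].

In [M2], classes with equal area and Chern number are identified. We use (c) only when $[\omega]$ is injective on $H_2(X)$, so this makes no difference.

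Finally, set
$$K=C+\sum_{B\ne0}c_1(B)F_Bq^B,\qquad K'=C'+\sum_{B\neq0}c_1(B)G_Bq^B .$$
Thus $K$ is quantum multiplication by $c_1(X)$, and $K'$ records how it is deformed by the bundle.

**Proposition 3.1.** *Let $T$ be quantum multiplication by an even class in $H^*(X)$. Then $TK'$ has trace zero on each of $H^{\mathrm{ev}}(X)\otimes\Lambda$ and $H^{\mathrm{odd}}(X)\otimes\Lambda$. In particular, $C'$ has trace zero on each of $H^{\mathrm{ev}}(X)$ and $H^{\mathrm{odd}}(X)$.*

*Proof.* Each coefficient of these traces is a finite sum of products of Gromov–Witten invariants, so it is unchanged by a small perturbation of $\Omega$. By (a), we may therefore assume that $[\omega]$ is injective on $H_2(X)$.

Let $\mathcal S_c=\sum_Bc(\sigma+B)\mathcal G_{\sigma+B}q^B$, and let $S_c$ be its upper right block. In the identity $(c\star)(u\star)=(u\star)(c\star)$, collect the terms whose class $A$ has $u(A)=1$. This gives
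$$\begin{pmatrix}K&0\\K'&K\end{pmatrix}\mathcal S+\mathcal S_c\begin{pmatrix}0&0\\1&0\end{pmatrix}=\begin{pmatrix}0&0\\1&0\end{pmatrix}\mathcal S_c+\mathcal S\begin{pmatrix}K&0\\K'&K\end{pmatrix}.$$
The upper left block of this equation is
$$KN+S_c=NK+SK'.\tag{3.1}$$
Let $\mu$ act on $H^i(X)$ as multiplication by $i/2$. The operator $S_B$ has degree $-2c(\sigma+B)$, so $S_c=S\mu-\mu S$. Since $S$ is invertible, (3.1) yields
$$K'=\mu-S^{-1}\mu S+S^{-1}[K,N].$$
The operators $T$, $S$ and $K$ commute, being quantum multiplications by even elements. Hence
$$TK'=[S,\,TS^{-1}\mu]+[K,\,TS^{-1}N].$$
All operators here preserve parity, so both traces vanish. For the last statement, take $T=1$ and the coefficient of $q^0$. ∎

**Remark 3.2.** The idea of treating the fiberwise quantum cohomology as a deformation of that of the fiber is Seidel's [S2]. Equation (3.1) is modelled on the first order part of the commutation of shift operators with the quantum connection, known for circle actions; see [BMO]. The statement about $C'$ is an analog, for arbitrary Hamiltonian loops, of Hattori's result [H] that the weights of a circle action with isolated fixed points sum to zero.

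## 4. The symplectic case

We now prove parts (i)–(iii) of Theorem 1.3. Put $X=\widetilde M$, $\tilde\omega=\tilde\omega_\epsilon$ and $a=[\omega]\in H^2(M)$. In the notation of §2,
$$[\tilde\omega]=a+\epsilon e,\qquad c_1(X)=c_1(M)+(n-1)e,\qquad e(E)=1.$$

A multiple of $\tau$ is the blow up $\widetilde P$ of $M\times S^2$ along $p\times S^2$ for a Hermitian structure with $c_1(V)=\ell u$. Suppose that it has the same class in $\pi_2(B\operatorname{aut}X)$ as a symplectic bundle $Q$ with fiber $(X,\tilde\omega)$. We must show that $\ell=0$.

A fiber homotopy equivalence identifies $H^*(Q)$ with $H^*(\widetilde P)$, compatibly with $u$ and with restriction to $X$. In particular $[\tilde\omega]$ extends over $Q$, so $Q$ is Hamiltonian [LMP]. We choose the splitting for which $\hat x$ is pulled back from $M$ when $x\in H^*(M)$, and $\widehat{e^i}=\hat e^i$ for $1\le i\le n-1$. Then
$$\hat e\,\hat x=0\quad(x\in H^{>0}(M)),\qquad \hat e^n=-\hat\nu-\ell u\,\hat e^{n-1}.\tag{4.1}$$
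For the second relation, write $\hat e^n+\hat\nu=u\hat y$. Multiplying by classes from $H^2(M)$ shows that $y$ is a multiple of $e^{n-1}$, and (2.1) determines which multiple.

The vertical Chern class of $Q$ is known only on the fiber, so
$$c=\widehat{c_1(M)}+(n-1)\hat e+mu$$
for an unknown number $m$. By (4.1), $C'$ acts as $m-(n-1)\ell$ on $e^{n-1}$, and as $m$ on $H^*(M)$ and on $e,\dots,e^{n-2}$. Write $b_{\mathrm{ev}}$ and $b_{\mathrm{odd}}$ for the sums of the even and odd Betti numbers. Proposition 3.1 gives
$$m\,b_{\mathrm{odd}}(M)=0,\qquad m\,b_{\mathrm{ev}}(M)+(n-1)(m-\ell)=0.\tag{4.2}$$

**Proof of Theorem 1.3(ii).** The first equation in (4.2) gives $m=0$, and then the second gives $\ell=0$. ∎

When there is no odd cohomology we need another equation. Call a nonzero class $B\in H_2(X)$ *effective* if some three point genus zero invariant of $X$ in class $B$ is nonzero. If $B$ is not effective then $F_B=0$, although $G_B$ need not vanish. Consider the conditions:

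**(A)** no effective class has area less than $\epsilon$;

**(B)** $n\ge3$, and every effective class $B$ of area less than $\epsilon$ has $c_1(B)\le0$.

**Proposition 4.1.** *If (A) or (B) holds, then $m=\ell$.*

The proof uses two lemmas. Let $T=\sum T_Bq^B$ be quantum multiplication by the class $e^{n-1}$, and let $\Pi$ be the projection of $H^*(M)\oplus W$ onto $W$.

**Lemma 4.2.** (i) *$T_E=-\Pi$.*

(ii) *Condition (A) holds for all sufficiently small $\epsilon$.*

(iii) *Under the hypotheses of Theorem 1.3(iii), condition (B) holds for every $\epsilon$.*

*Proof.* Choose an $\omega$-tame $J$ on $M$ that is standard on the embedded ball. Its complex blow up $\tilde J$ is tamed by forms $\tilde\omega_\delta$ for all $\delta$ less than the capacity of the ball [MP]. We compute the invariants of $X$ with $\tilde J$.

Part (i) is the usual calculation; compare [M1, Lemma 4.2]. Since $a(E)=0$, every stable map in class $E$ lies in $\Sigma$, so its image is a line. These lines have normal bundle $\mathcal O(1)^{n-2}\oplus\mathcal O(-1)$ and are regular. Thus $\mathrm{GW}^X_E(e^{n-1},x,y)$ vanishes if $x$ or $y$ lies in $H^*(M)$. For $1\le i,j\le n-1$, the invariant $\mathrm{GW}^X_E(e^{n-1},e^i,e^j)$ is $1$ if $i+j=n$ and $0$ otherwise. As $\int_Xe^n=-1$, this proves (i).

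For (ii), fix one $\delta$ as above. Let $\hbar>0$ be a lower bound for the areas of nonconstant $J$-spheres in $M$, and take $\epsilon<\frac12\min(\delta,\hbar)$. A nonconstant $\tilde J$-sphere not contained in $\Sigma$ projects to a nonconstant $J$-sphere. So its class $B$ satisfies
$$\tilde\omega_\epsilon(B)=\Bigl(1-\frac\epsilon\delta\Bigr)a(B)+\frac\epsilon\delta\,\tilde\omega_\delta(B)>\frac\hbar2>\epsilon.\tag{4.3}$$
Nonconstant spheres in $\Sigma$ have area at least $\epsilon$. This proves (ii).

For (iii), we may assume that no $J$-sphere has positive Chern number. This is automatic if $c_1(M)=-\kappa[\omega]$ on $\pi_2(M)$. In the Kähler case, deform the Kähler form within its class to be flat near $p$, blow up a small flat ball, and let $J$ be the given complex structure. Since sufficiently small balls are isotopic, the deformation class of the blow up is unchanged.

An effective class now has the form $B=B_M+dE$, where $d\in\mathbb Z$ and $B_M\in H_2(M)$ is a possibly empty sum of classes of $J$-spheres. If $a(B_M)+d\epsilon<\epsilon$, then $d\le0$. Hence $c_1(B)=c_1(B_M)+d(n-1)\le0$. ∎

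We have no geometric description of the curves in $Q$. The next lemma obtains what we need about them from associativity.

**Lemma 4.3.** *If (A) or (B) holds, then $\mathcal G_E\hat\nu=0$.*

*Proof.* We restrict all operators to even cohomology. Call a class $A\in H_2(X)$ of positive area *unbroken* if $\mathcal G_{A_1}\mathcal G_{A_2}=0$ whenever $A=A_1+A_2$ with $A_1,A_2\in H_2(X)$ nonzero. It is enough to check this when both $A_i$ have positive area. The block form shows that the product vanishes if neither $A_i$ is effective.

If $b\in H^2(Q)$ and $b(A)=0$, the coefficient of $q^A$ in $[b\star,[\Omega]\star]=0$ is
$$\tilde\omega(A)\,[b\cup{},\mathcal G_A]+\sum_{A_1+A_2=A}b(A_1)\,\tilde\omega(A_2)\,[\mathcal G_{A_1},\mathcal G_{A_2}]=0.\tag{4.4}$$
So if $A$ is unbroken, $\mathcal G_A$ commutes with $b\cup{}$. If $E$ is unbroken, we may take $b=\hat a$ and obtain
$$\mathcal G_E\hat a^n=\hat a^n\,\mathcal G_E1=0 .$$
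Since $\hat a^n$ is a nonzero multiple of $\hat\nu$, it remains to prove that $E$ is unbroken. Under (A) this is immediate.

Assume (B). We claim that
$$\mathcal G_A=0\quad\text{whenever}\quad0<\tilde\omega(A)<\epsilon\ \text{ and }\ c_1(A)\ge n-1.\tag{4.5}$$
First note that a class $A$ with $0<\tilde\omega(A)\le\epsilon$ and $c_1(A)\geq n-1$ is unbroken, provided that (4.5) holds for all classes of smaller area. Indeed, let $A=A_1+A_2$ with both areas positive. If both Chern numbers are positive, neither class is effective. Otherwise one of the Chern numbers is at least $n-1$, and (4.5) applies to that class. In particular, the claim implies that $E$ is unbroken.

If the claim fails, let $A$ be a counterexample of least area. Then $A$ is unbroken, and $F_A=0$ by (B). So $G_A$ is self adjoint and commutes with multiplication by every $b\in H^2(X)$ with $b(A)=0$. Choose such a class $b\ne0$ in the span of $a$ and $e$. Since $ae=0$ while $a^n$ and $e^n$ are nonzero, we have $\nu=b^{n-1}y$ for some $y\in H^2(X)$.

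The degree of $G_A$ is at most $2-2n\le-4$. Hence $G_Ay=0$, and $G_A\nu=b^{n-1}G_Ay=0$. If $x$ has even degree less than $2n$, then $G_Ax\in H^0(X)$, and
$$\int_X(G_Ax)\,\nu=\int_Xx\,G_A\nu=0 .$$
Thus $G_A=0$, a contradiction. ∎

**Proof of Proposition 4.1.** Take the coefficient of $q^E$ in the trace of $TK'$ on even cohomology. By Proposition 3.1,
$$\operatorname{tr}(T_EC')+(n-1)\operatorname{tr}(G_ET_0)+\sum_{0<\tilde\omega(B)<\epsilon}c_1(E-B)\operatorname{tr}(T_BG_{E-B})=0.\tag{4.6}$$

Every $T_B$ in the last sum vanishes on even classes. This is clear under (A). Under (B), a nonzero invariant $\mathrm{GW}^X_B(e^{n-1},x,y)$ would have $\deg x+\deg y=2+2c_1(B)\le2$. Then one of the even classes $x,y$ has degree zero, which the fundamental class axiom excludes.

The operator $T_0$ is cup product with $e^{n-1}$. It sends $1$ to $e^{n-1}$ and $e$ to $-\nu$, and it kills $H^{>0}(M)$ and $e^2,\dots,e^{n-1}$. By Lemma 4.3, $G_E\nu=0$. So $\operatorname{tr}(G_ET_0)$ is the number $G_Ee^{n-1}\in H^0(X)$. Since $\hat y\hat\nu=0$ for all $y\in H^2(X)$, this number equals
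$$\int_Q(\mathcal G_E\hat e^{n-1})\,\hat\nu=\int_Q\hat e^{n-1}\,\mathcal G_E\hat\nu=0 .$$

By Lemma 4.2(i), equation (4.6) now reads $0=-\operatorname{tr}(\Pi C')=-(n-1)(m-\ell)$. ∎

**Proof of Theorem 1.3(i) and (iii).** Lemma 4.2 and Proposition 4.1 give $m=\ell$. Then (4.2) gives $m\,b_{\mathrm{ev}}(M)=0$, so $\ell=m=0$. ∎

**Remark 4.4.** The proof of Theorem 1.3(ii) applies to any symplectic form on $\widetilde M$ with $c_1(E)\ne0$, whether or not it is a blow up form. The two traces then give $m=0$ and $c_1(E)\ell=0$. Since $c_1(E)\equiv n-1\pmod 2$, this covers every symplectic form when $n$ is even.

## 5. Blowing up at many points

With several blow ups of unequal sizes, conditions (A) and (B) fail for the larger divisors. However, all the small effective classes are annihilated by $a$, and this is enough.

**Proof of Proposition 1.5.** A combination $\sum j_i\tau_i$ is the blow up of $M\times S^2$ along $r$ constant sections with Chern numbers $\ell_i=\pm2j_i$. Suppose that it is represented by a symplectic bundle $Q$. We show that every $\ell_i$ vanishes.

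There are now classes $\hat e_1,\dots,\hat e_r$. Each satisfies (4.1) with its own $\ell_i$, and $\hat e_i\hat e_j=0$ for $i\neq j$. As before $Q$ is Hamiltonian, and $c=\widehat{c_1(M)}+(n-1)\sum\hat e_i+mu$. The trace of $C'$ on even classes gives
$$m\,b_{\mathrm{ev}}(M)+(n-1)\sum_i(m-\ell_i)=0.\tag{5.1}$$

Choose $J$ standard on $r$ disjoint balls of capacity greater than $\delta$, and suppose that $\bar\epsilon=\max\epsilon_i<\frac12\min(\delta,\hbar)$. A nonconstant $\tilde J$-sphere that lies in no exceptional divisor meets each of them nonnegatively. So its area does not increase when every $\epsilon_i$ is replaced by $\bar\epsilon$, and (4.3) shows that its area exceeds $\bar\epsilon$. Therefore every nonconstant stable map of area at most $\bar\epsilon$ lies in a single divisor $\Sigma_j$.

Fix $i$, and apply (4.4) with $A=E_i$ and $b=\hat a$. In a nonzero term of the sum, both $A_1$ and $A_2$ have area less than $\epsilon_i$, and $a(A_1)=-a(A_2)\neq0$. Then neither class is effective, so the term vanishes after all. Thus $\mathcal G_{E_i}$ commutes with $\hat a\cup{}$, and $\mathcal G_{E_i}\hat\nu=0$.

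Let $T$ be quantum multiplication by $e_i^{n-1}$. If $0<\tilde\omega(B)<\epsilon_i$, every stable map in class $B$ lies in some $\Sigma_j$ with $j\neq i$. Since $e_i$ vanishes there, $T_B=0$. As in Lemma 4.2(i), $-T_{E_i}$ is the projection onto the span of $e_i,\dots,e_i^{n-1}$. The evaluation of (4.6) is therefore unchanged, and gives $m=\ell_i$. This holds for every $i$, so (5.1) gives $m=0$ and hence $\ell_i=0$.

By Moser's theorem, the space of forms isotopic to $\tilde\omega_\epsilon$ is the base of a fibration with total space $\mathrm{Diff}_0$ and fiber $\mathrm{Symp}\cap\mathrm{Diff}_0$. Its homotopy sequence gives the last statement. ∎

## 6. The 6-dimensional case

When $n=3$, a relation among characteristic classes can take the place of Proposition 4.1.

**Proof of Theorem 1.3(iv).** We use the notation of §4, but now $Q$ and $\widetilde P$ are isomorphic as smooth bundles. For an oriented rank $6$ vector bundle with Pontryagin classes $p_1,p_2$ and Euler class $\mathrm{eu}$, and a class $\gamma$ of degree two, put
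$$\Psi(\gamma)=\tfrac18\bigl((\gamma^2-p_1)^2-4p_2\bigr)-\gamma\,\mathrm{eu}.$$
If the bundle is complex, then $p_1=c_1^2-2c_2$, $p_2=c_2^2-2c_1c_3$ and $\mathrm{eu}=c_3$. So $\Psi(c_1)=0$. This also holds pointwise for the Chern–Weil forms of a unitary connection.

Apply this to the vertical tangent bundles, and define
$$I(t)=\int_{M\times S^2}\Psi\bigl(c_1(M)+tu\bigr),\qquad \tilde I(t)=\int_{\widetilde P}\Psi\bigl(\widehat{c_1(M)}+2\hat e+tu\bigr).$$
Then $I(0)=0$ and $\tilde I(m)=0$. Both functions are affine, with slope equal to the Chern number $c_1c_2-c_3$ of the fiber. Write $\rho=c_1c_2[M]$ and $\chi=\chi(M)$. Blowing up a point preserves the Todd genus $\rho/24$ and adds $2$ to $\chi$. So the two slopes are $\rho-\chi$ and $\rho-\chi-2$.

We claim that $\tilde I(\ell)=I(\ell)$. Let $D'\subset D$ be small concentric balls about $p$. Over $D\times S^2$, the vertical tangent bundle carries the complex structure used for the blow up, and its first Chern class is $\ell u$. Choose a metric connection that is unitary there. Represent $c_1(M)+\ell u$ by a closed form that equals the first Chern form near $D'\times S^2$.

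On $\widetilde P$, keep these choices outside the preimage of $D'\times S^2$. Extend them over this preimage by a Hermitian metric, a unitary connection and its first Chern form. The resulting $2$-form represents $\widehat{c_1(M)}+2\hat e+\ell u$, as one checks on $E$ and on cycles away from the blow up. The two integrands agree outside the modified region and vanish inside it. This proves the claim.

Therefore
$$0=\tilde I(m)=\ell(\rho-\chi)+(m-\ell)(\rho-\chi-2)=m\rho-\bigl(m\chi+2(m-\ell)\bigr).$$
The last bracket is the difference of the two expressions in (4.2), so it vanishes. Since $\rho\neq0$ we get $m=0$, and then (4.2) gives $\ell=0$. ∎
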